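\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm, hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Om}{\mathcal{O}_m}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\OO}{\mathrm{O}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Special subgroups of Bianchi groups via Hermitian matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Chu's theorem that every Bianchi group has a congruence subgroup of index at most 120 which embeds in a right-angled Coxeter group. The embedding comes from two identities for $2\times2$ Hermitian matrices and is constructed for all imaginary quadratic fields at once. It is defined on the whole principal congruence subgroup of level 2, so it also recovers Chu's later bound of 60. We include an elementary proof that the target is a right-angled Coxeter group.
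\end{abstract}

\maketitle

\section{Introduction}

We call a group \emph{special} if it embeds in a finitely generated right-angled Coxeter group (RACG). The terminology comes from the work of Haglund and Wise \cite{HW}. By theorems of Agol \cite{Agol} and Wise \cite{Wise}, every finite volume hyperbolic 3-manifold group has a special subgroup of finite index, but these theorems do not say how large the index is.

For the Bianchi groups, such subgroups were first found by Agol, Long, and Reid \cite{ALR}, inside the reflection group of a right-angled polytope in $\HH^6$. Chu made their construction explicit and obtained an index bounded independently of the field. Her theorem is the subject of this note.

\begin{theorem}[Chu \cite{Chu1}]\label{thm: main}
For a square-free integer $m>0$, let $\Om$ denote the ring of integers of $\Q(\sqrt{-m})$. There is a subgroup $\Delta_m\leq\PSL(2,\Om)$ which embeds in a RACG and satisfies
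\[
[\PSL(2,\Om):\Delta_m]=
\begin{cases}
48 & \text{if } m\equiv 1,2 \pmod 4,\\
120 & \text{if } m\equiv 3 \pmod 8,\\
72 & \text{if } m\equiv 7 \pmod 8.
\end{cases}
\]
In the first case $\Delta_m$ is the principal congruence subgroup of level 2. In the other two it is a congruence subgroup of level 4.
\end{theorem}

The proof in \cite{Chu1} expands a four-dimensional representation of $\PSL(2,\Om)$ in eight integer variables, conjugates it by a rational $7\times7$ matrix, and examines the entries of the result. This is done once for $m\equiv1,2$ and once for $m\equiv3\pmod 4$. In a later paper \cite{Chu2}, Chu treated a wider class of arithmetic groups by gluing integral Lorentzian lattices into unimodular ones. She deduced that the level 2 subgroup of a Bianchi group is special for every $m$. Bounds for whole commensurability classes were given by DeBlois, Miller, and Patel \cite{DMP}.

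We prove the sharper statement about level 2 directly, in the following form.

\begin{prop}\label{prop: embed}
For every $m$ there is an injective homomorphism
\[
\rho:\PSL(2,\Om)_{(2)}\longrightarrow \OO^+(7,1;\Z)_{(2)}.
\]
\end{prop}

The target is a RACG by a theorem of Everitt, Ratcliffe, and Tschantz \cite{ERT}. To construct $\rho$, we let $\SL(2,\CC)$ act on Hermitian matrices by $A\mapsto gAg^*$. One identity, \eqref{eq: squares}, places the lattice $L$ of Hermitian matrices over $\Om$ inside $\Z^{7,1}$. A second, \eqref{eq: key}, shows that an element of level 2 moves each vector of the dual lattice by an element of $2L$. Its extension by the identity on $L^\perp$ is then automatically integral and congruent to $I$ modulo 2.

The lattice $L^\perp$ is never computed. We therefore need no rational change of basis, no local invariants or gluing, and no classification of unimodular lattices. The residue of $m$ matters only when we count the index. To make the argument complete we also reprove the result of \cite{ERT} in half a page. The only substantial results quoted in the proof of Theorem \ref{thm: main} are Lagrange's four-square theorem and the fact that discrete reflection groups are Coxeter groups.

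What we claim as new is the short proof, and not the statements or the overall plan. Enlarging a quadratic form to reach a right-angled group is the idea of \cite{ALR}. Four squares and the level 2 target are used in \cite{Chu1}, and integral embeddings into unimodular lattices in \cite{Chu2}. Extending by the identity an isometry that acts trivially on a discriminant group is a standard device (see \cite{Nik}).

As an illustration we recover the following consequence, which halves the degree found in \cite{Chu1}.

\begin{cor}[{\cite[Corollary 1.3]{Chu2}}]\label{cor: eight}
The figure-eight knot group has a special subgroup of index 10.
\end{cor}

Section \ref{sec: prelim} fixes notation and treats the reflection group. Section \ref{sec: Bianchi} contains the two identities and the index count. Proposition \ref{prop: embed}, Theorem \ref{thm: main} and Corollary \ref{cor: eight} are deduced in Section \ref{sec: proof}.

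\section{Preliminaries}\label{sec: prelim}

\subsection{Orthogonal groups}
Let $\R^{n,1}$ be the real vector space with basis $e_0,\dots,e_n$ and bilinear form
\[
(x,y)=-x_0y_0+x_1y_1+\dots+x_ny_n,
\]
and let $\Z^{n,1}$ be its lattice of integer vectors. Hyperbolic space $\HH^n$ is the sheet $x_0>0$ of the hyperboloid $(x,x)=-1$. We write $\OO^+(n,1;\Z)$ for the group of integer matrices which preserve the form and this sheet. It is a discrete group of isometries of $\HH^n$.

\subsection{Congruence subgroups}
For a group $G$ of matrices over $\Z$ or $\Om$, we write $G_{(N)}$ for the subgroup of matrices congruent to $I$ modulo $N$. The \emph{principal congruence subgroup} $\PSL(2,\Om)_{(N)}$ is the image of $\SL(2,\Om)_{(N)}$ in $\PSL(2,\Om)$. A subgroup is \emph{congruence of level $N$} if $N$ is the least positive integer for which it contains $\PSL(2,\Om)_{(N)}$.

\subsection{A right-angled reflection group}
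We use the following classical fact \cite[Chapter 5, \S1]{VS}. A discrete group of isometries of $\HH^n$ generated by reflections is a Coxeter group. Its Coxeter generators are the reflections in the sides of a chamber, with a relation $(rr')^j=1$ for each two sides meeting at angle $\pi/j$. In particular the group is right-angled if any two of its mirrors are disjoint or perpendicular.

\begin{theorem}[{\cite[Theorem 2.1]{ERT}}]\label{thm: RACG}
If $3\leq n\leq7$, then $\OO^+(n,1;\Z)_{(2)}$ is a finitely generated RACG.
\end{theorem}

Step 1 below is the classical descent for this lattice (see \cite{Wall}), familiar from Noether's inequality for Cremona transformations. The stabilizer in Step 2 also appears in \cite{ERT}, where its order is compared with a formula for the index of the level 2 subgroup. We use a length estimate instead.

\begin{proof}
Put $G=\OO^+(n,1;\Z)$ and $c=e_0+e_1+e_2+e_3$. Since $(c,c)=2$, the map $\sigma(x)=x-(x,c)c$ is a reflection in $G$.

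\emph{Step 1: $G$ is generated by $\sigma$ and the signed permutations of $e_1,\dots,e_n$.}
Let $G'$ be the group they generate, and let $g\in G$. Choose $x\in G'ge_0$ with the positive integer $x_0$ as small as possible, and arrange that $x_1\geq\dots\geq x_n\geq0$. The zeroth coordinate of $\sigma(x)$ is $2x_0-x_1-x_2-x_3$, so $x_0\geq x_1+x_2+x_3$. Since $2x_1x_3+2x_2x_3\geq4x_3^2\geq \sum_{i\geq4}x_i^2$, we get
\[
1+\sum_{i\geq1}x_i^2=x_0^2\geq(x_1+x_2+x_3)^2\geq 2x_1x_2+\sum_{i\geq1}x_i^2 .
\]
Hence $x_2=0$, so $x_0^2-x_1^2=1$ and $x=e_0$. The stabilizer of $e_0$ in $G$ consists of the signed permutations, so $g\in G'$.

\emph{Step 2: $G_{(2)}$ is generated by reflections.}
The reflections lying in $G_{(2)}$ generate a normal subgroup $W$ of $G$, which contains the sign changes. The permutations and $\sigma$ fix
\[
k=3e_0+e_1+\dots+e_n .
\]
Thus $G=W\cdot\mathrm{Stab}_G(k)$ by Step 1, and it is enough to show that an element $g\in G_{(2)}$ fixing $k$ is trivial.

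As $(k,k)=n-9<0$, the space $k^\perp$ is positive definite. Fix $i\geq1$, let $v$ be the orthogonal projection of $e_i$ to $k^\perp$, and put
\[
y=\tfrac12(ge_i-e_i)=\tfrac12(gv-v)\in\Z^{n,1}\cap k^\perp .
\]
The triangle inequality gives $(y,y)\leq(v,v)=1+\frac1{9-n}<2$. All coordinates of $k$ are odd, so $(y,y)\equiv(y,k)=0\pmod2$. Therefore $y=0$. So $g$ fixes $e_1,\dots,e_n$ and $k$, and $g=I$.

\emph{Step 3: the angles are right.}
If the reflection $x\mapsto x-2(x,u)u$ in a real unit vector $u$ lies in $G_{(2)}$, then $x\mapsto(x,u)u$ is an integer matrix. The product of two such matrices has trace $(u,u')^2$, which is therefore an integer. If the two mirrors are distinct and meet at angle $\theta$, this integer is $\cos^2\theta<1$, so $\theta=\pi/2$.

Hence $G_{(2)}$ is a RACG. It has finite index in $G$, so it is finitely generated by Step 1.
\end{proof}

\section{Bianchi groups and Hermitian matrices}\label{sec: Bianchi}

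Write $\Om=\Z\oplus\Z\omega$, where $\omega$ is $\sqrt{-m}$ or $\frac{1+\sqrt{-m}}2$ as usual, and put $\tau=\omega+\bar\omega\in\{0,1\}$.

\subsection{The lattice of Hermitian matrices}
Let $V$ be the real vector space of Hermitian matrices
\[
A=\begin{pmatrix}a&z\\ \bar z&b\end{pmatrix},\qquad a,b\in\R,\quad z\in\CC,
\]
with the nondegenerate bilinear form
\[
(A,A')=z\bar z'+\bar zz'-ab'-a'b,\qquad\text{so that}\quad (A,A)=-2\det A .
\]
The group $\SL(2,\CC)$ acts on $V$ by the isometries $A\mapsto gAg^*$, where $g^*=\bar g^{\,T}$. An element acting trivially is unitary and commutes with every Hermitian matrix, so the kernel of the action is $\{\pm I\}$. Let $L\subset V$ be the lattice of Hermitian matrices with entries in $\Om$.

\begin{lemma}\label{lem: squares}
There is a linear isometric embedding $\iota:V\to\R^{7,1}$ with $\iota(L)\subset\Z^{7,1}$.
\end{lemma}

\begin{proof}
By Lagrange's theorem, the positive integer $D=2|\omega|^2-\tau^2$ equals $s_1^2+s_2^2+s_3^2+s_4^2$ for some integers $s_i$. Write $z=p+q\omega$ with $p,q\in\R$, and set
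\[
\iota(A)=(a+b+p,\ a+p,\ b+p,\ p+\tau q,\ s_1q,\ s_2q,\ s_3q,\ s_4q).
\]
This vector is integral when $A\in L$. Since $|z|^2=p^2+\tau pq+|\omega|^2q^2$, we have
\begin{equation}\label{eq: squares}
-(a+b+p)^2+(a+p)^2+(b+p)^2+(p+\tau q)^2+Dq^2=2|z|^2-2ab .
\end{equation}
So $\iota$ preserves the forms. It is injective because $V$ is nondegenerate.
\end{proof}

\subsection{The level 2 subgroup}

\begin{lemma}\label{lem: key}
Let $g\in\SL(2,\Om)_{(2)}$, and let $A\in V$ satisfy $(A,L)\subset\Z$. Then $gAg^*-A\in2L$.
\end{lemma}

\begin{proof}
The hypothesis on $A$ says that $a$, $b$, $z+\bar z$ and $z\bar\omega+\bar z\omega$ are integers. With $\delta=\omega-\bar\omega$, it follows that
\[
z\delta=\omega(z+\bar z)-(z\bar\omega+\bar z\omega)\in\Om .
\]
It also follows that $A=M+zJ$ for the integer matrices
\[
M=\begin{pmatrix}a&0\\ z+\bar z&b\end{pmatrix},\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
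\]
Write $g=I+2X+2\omega Y$ with $X$ and $Y$ integer matrices. Then $g^*=g^T-2\delta Y^T$, and $gJg^T=J$ because $\det g=1$. Therefore
\begin{equation}\label{eq: key}
gAg^*-A=(gMg^*-M)-2(z\delta)\,gJY^T .
\end{equation}
Both terms on the right have entries in $2\Om$, the first because $g\equiv g^*\equiv I\pmod 2$. The left side is Hermitian, so it lies in $2L$.
\end{proof}

\begin{remark}
Lemma \ref{lem: key} says that the level 2 subgroup acts trivially on the discriminant group of $L$ with its form doubled. Hashimoto and Oda \cite{HO} study the action of Bianchi groups on such discriminant groups in connection with K3 surfaces.
\end{remark}

We also need the standard index count. The finite ring $R=\Om/2\Om$ is a product of local rings, so $\SL(2,R)$ is generated by elementary matrices. These lift to $\SL(2,\Om)$, so reduction modulo 2 is onto. As $-I\equiv I\pmod 2$, the index of $\PSL(2,\Om)_{(2)}$ is $|\SL(2,R)|$. From $R=\F_2[x]/(x^2-\tau x+|\omega|^2)$ we find that this index is
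\begin{equation}\label{eq: index}
\begin{cases}
|\SL(2,\F_2[\epsilon]/(\epsilon^2))|=2^3\cdot6=48 & \text{if } m\equiv1,2\pmod4,\\
|\SL(2,\F_4)|=60 & \text{if } m\equiv3\pmod8,\\
|\SL(2,\F_2\times\F_2)|=6^2=36 & \text{if } m\equiv7\pmod8.
\end{cases}
\end{equation}

\section{Proof of Theorem \ref{thm: main}}\label{sec: proof}

\subsection{The embedding}

\begin{proof}[Proof of Proposition \ref{prop: embed}]
Identify $V$ with its image under $\iota$, so that $L\subset\Z^{7,1}$ and $\R^{7,1}=V\oplus V^\perp$. For $g\in\SL(2,\CC)$ define
\[
\rho(g)(A+w)=gAg^*+w\qquad(A\in V,\ w\in V^\perp).
\]
This is a faithful action of $\PSL(2,\CC)$ by isometries of $\R^{7,1}$. It preserves the sheet $\HH^7$ because $\SL(2,\CC)$ is connected.

Let $g\in\SL(2,\Om)_{(2)}$ and $x=A+w\in\Z^{7,1}$. Then $(A,L)=(x,L)\subset\Z$, so Lemma \ref{lem: key} gives
\[
\rho(g)x-x=gAg^*-A\in2L\subset2\Z^{7,1}.
\]
Thus $\rho(g)$ is an integer matrix congruent to $I$ modulo 2.
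\end{proof}

\subsection{The special subgroups}

\begin{proof}[Proof of Theorem \ref{thm: main}]
By Proposition \ref{prop: embed} and Theorem \ref{thm: RACG}, every subgroup of $\PSL(2,\Om)_{(2)}$ embeds in a RACG. For $m\equiv1,2\pmod4$ take $\Delta_m=\PSL(2,\Om)_{(2)}$, which has index 48 by \eqref{eq: index}.

For $m\equiv3\pmod4$, define $\chi:\SL(2,\Om)_{(2)}\to\Z/2\Z$ by
\[
\chi(I+2X+2\omega Y)=Y_{12}+Y_{21}\bmod 2,
\]
where $X$ and $Y$ are integer matrices. This is a homomorphism, since $(I+2B)(I+2C)\equiv I+2(B+C)\pmod4$. It vanishes on $-I$ and on $\SL(2,\Om)_{(4)}$, but not on $\left(\begin{smallmatrix}1&2\omega\\0&1\end{smallmatrix}\right)$. Hence $\Delta_m=\ker\chi/\{\pm I\}$ contains $\PSL(2,\Om)_{(4)}$ and has index 2 in $\PSL(2,\Om)_{(2)}$. So it is congruence of level 4. By \eqref{eq: index}, its index in $\PSL(2,\Om)$ is 120 if $m\equiv3\pmod8$ and 72 if $m\equiv7\pmod 8$.
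\end{proof}

These are the same subgroups $\Delta_m$ as in \cite{Chu1}.

\begin{remark}
The image of $\rho$ preserves the totally geodesic subspace $V\cap\HH^7\cong\HH^3$, so $\HH^3/\Delta_m$ immerses totally geodesically in the reflection orbifold. In \cite{Chu1} that orbifold has dimension 6. The same dimension can be reached here with Legendre's three-square theorem.

If $D$ is a sum of three squares, take $s_4=0$ in Lemma \ref{lem: squares} and drop the last coordinate. Otherwise $D=4^i(8j+7)$. Since $D\equiv\tau\pmod2$, the positive integer $D-2-2\tau$ is then $2$ modulo 4 (if $\tau=0$) or $3$ modulo 8 (if $\tau=1$). So it equals $s_1^2+s_2^2+s_3^2$ for some integers $s_i$, and
\[
A\mapsto(a+b+p-q,\ a+p-q,\ b+p-q,\ p+(\tau+1)q,\ s_1q,\ s_2q,\ s_3q)
\]
embeds $L$ isometrically in $\Z^{6,1}$. The rest of the proof is unchanged and embeds $\PSL(2,\Om)_{(2)}$ in $\OO^+(6,1;\Z)_{(2)}$.
\end{remark}

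\subsection{The figure-eight knot}

\begin{proof}[Proof of Corollary \ref{cor: eight}]
By \cite{Riley}, the knot group is the subgroup of $\PSL(2,\mathcal O_3)$ generated by $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\ \omega&1\end{smallmatrix}\right)$. In $\SL(2,\F_4)$ these become distinct involutions. Their product has characteristic polynomial $x^2+\omega x+1$, which divides $x^5-1$ over $\F_4$. So they generate a dihedral group of order 10, and the knot group meets $\PSL(2,\mathcal O_3)_{(2)}$ in a subgroup of index 10. This subgroup is special by Proposition \ref{prop: embed} and Theorem \ref{thm: RACG}.
\end{proof}

\begin{thebibliography}{DMP18}

\bibitem[Ago13]{Agol} I.~Agol, \emph{The virtual Haken conjecture}, with an appendix by I.~Agol, D.~Groves, and J.~Manning, Doc. Math. \textbf{18} (2013), 1045--1087.

\bibitem[ALR01]{ALR} I.~Agol, D.~D. Long, and A.~W. Reid, \emph{The Bianchi groups are separable on geometrically finite subgroups}, Ann. of Math. (2) \textbf{153} (2001), 599--621.

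\bibitem[Chu17]{Chu1} M.~Chu, \emph{Special subgroups of Bianchi groups}, arXiv:1709.10503.

\bibitem[Chu20]{Chu2} M.~Chu, \emph{Virtually special embeddings of integral Lorentzian lattices}, arXiv:2003.04465.

\bibitem[DMP18]{DMP} J.~DeBlois, N.~Miller, and P.~Patel, \emph{Effective virtual and residual properties of some arithmetic hyperbolic 3-manifolds}, arXiv:1806.02360.

\bibitem[ERT12]{ERT} B.~Everitt, J.~G. Ratcliffe, and S.~T. Tschantz, \emph{Right-angled Coxeter polytopes, hyperbolic six-manifolds, and a problem of Siegel}, Math. Ann. \textbf{354} (2012), 871--905.

\bibitem[HO26]{HO} K.~Hashimoto and T.~Oda, \emph{Bianchi groups and automorphisms of rank-four K3 surfaces}, arXiv:2606.22921.

\bibitem[HW08]{HW} F.~Haglund and D.~T. Wise, \emph{Special cube complexes}, Geom. Funct. Anal. \textbf{17} (2008), 1551--1620.

\bibitem[Nik80]{Nik} V.~V. Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR-Izv. \textbf{14} (1980), 103--167.

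\bibitem[Ril75]{Riley} R.~Riley, \emph{A quadratic parabolic group}, Math. Proc. Cambridge Philos. Soc. \textbf{77} (1975), 281--288.

\bibitem[VS93]{VS} E.~B. Vinberg and O.~V. Shvartsman, \emph{Discrete groups of motions of spaces of constant curvature}, in Geometry II, Encyclopaedia Math. Sci. \textbf{29}, Springer, 1993, 139--248.

\bibitem[Wal64]{Wall} C.~T.~C. Wall, \emph{On the orthogonal groups of unimodular quadratic forms. II}, J. Reine Angew. Math. \textbf{213} (1964), 122--136.

\bibitem[Wis21]{Wise} D.~T. Wise, \emph{The structure of groups with a quasiconvex hierarchy}, Ann. of Math. Stud. \textbf{209}, Princeton University Press, 2021.

\end{thebibliography}

\end{document}
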